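\documentclass[envcountsame,runningheads]{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\blk}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Monniaux Problem\\ in Dimensions Two and Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Given finitely many rational matrices and two points $x$ and $y$, is there a
semilinear set that contains $x$, is stable under the matrices, and avoids $y$?
Fijalkow \emph{et al.} showed in 2019 that this instance of the Monniaux
Problem is undecidable for two matrices of dimension $336$.

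We show that it is undecidable for a fixed pair of matrices of dimension~$3$,
and for a fixed number of matrices of dimension~$2$. The latter dimension is
optimal. Both results hold for every domain of invariants between the closed
semilinear sets and the o-minimal sets.
\end{abstract}

\section{Introduction}

The usual way to prove that a program avoids a bad state is to exhibit an
inductive invariant that excludes it. A static analyser looks for such an
invariant in a fixed class of sets, its abstract domain. The
\textbf{\emph{Monniaux Problem}}~\cite{Mon19,FLOOPW19} asks, for a class of
programs and a domain, whether one can decide if a suitable invariant exists.
We study it for linear programs with one control location and no guards:
\begin{quote}
Given matrices $A_1,\dots,A_k\in\Q^{d\times d}$ and points $x,y\in\Q^d$, does
the domain contain a set $\I\subseteq\R^d$ such that
\begin{enumerate}
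\item $x\in\I$;
\item $A_i\I\subseteq\I$ for all $i\leq k$; and
\item $y\notin\I$?
\end{enumerate}
\end{quote}
Such a set is a \emph{separating invariant}. When the domain consists of the
semilinear sets (finite unions of polyhedra), we speak of the \emph{semilinear
invariant problem}.

For domains defined by equalities the question is decidable, because the
strongest invariant can be computed. This is due to Karr~\cite{Karr76} for
affine equalities and to Hrushovski \emph{et al.}~\cite{HOPW18} for polynomial
ones. Inequalities behave differently. For convex polyhedra, Monniaux proved
undecidability for programs with polynomial guards~\cite{Mon19}, and recently
for programs with linear guards and six variables~\cite{Mon26}.

The closest work to ours is that of Fijalkow, Lefaucheux, Ohlmann, Ouaknine,
Pouly, and Worrell~\cite{FLOOPW19,FLOOPW25}; we quote the figures
of~\cite{FLOOPW19}. They prove that the semilinear invariant problem is
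undecidable for two matrices of dimension $336$, by way of sixteen matrices of
dimension $21$. For closed invariants they need two matrices of dimension $27$,
or nine of dimension $3$, and they prove decidability for a single matrix.
Their reductions start from the infinite Post Correspondence Problem and spend
one $3\times3$ matrix on each pair of words. The constants can be trimmed, but
this encoding cannot reach two matrices of dimension $3$, since the
correspondence problem with two pairs is decidable~\cite{HHK03}. Our first
result reaches these values, with or without closedness.

\begin{theorem}\label{th:pair}
There are two invertible upper-triangular matrices $A,B\in\Q^{3\times3}$ and a
point $y\in\Q^3$ for which it is undecidable, given $x\in\Q^3$, whether there
is a semilinear set $\I\subseteq\R^3$ such that
\begin{enumerate}
\item $x\in\I$;
\item $A\I\subseteq\I$ and $B\I\subseteq\I$; and
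\item $y\notin\I$.
\end{enumerate}
\end{theorem}

\begin{remark}
Both matrices preserve the last coordinate, so the theorem concerns one fixed
affine program with two variables and two transitions. The instances are also
robust in the sense of~\cite{FLOOPW19}: the target is never in the closure of
the reachable set.
\end{remark}

With more matrices the dimension can be lowered once more, and this locates the
threshold exactly.

\begin{theorem}\label{th:plane}
The semilinear invariant problem in dimension $d$ is decidable if and only if
$d=1$. Moreover, there is a constant $k_0$ such that it is undecidable for
$k_0$ invertible matrices of dimension $2$, even when $x$, $y$, and all but one
of the matrices are fixed.
\end{theorem}

\begin{remark}
Both undecidability results hold for every domain that includes the closed
semilinear sets with rational coefficients and consists of o-minimal sets. In
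particular they hold for semialgebraic invariants.
\end{remark}

Our proofs draw on several earlier ideas. From~\cite{FLOOPW19} we take the
shape of the invariant in Theorem~\ref{th:pair}: a finite set, together with a
polyhedral region that absorbs all incorrect runs. The machine simulated there
is a relative of Cook's cyclic tag systems~\cite{Cook04}, and it passes
information by shifting positions modulo a period, as do the tag systems of
Cocke and Minsky~\cite{CM64} and of Neary~\cite{Neary15}.

In dimension $2$, Quartz, Shevchenko, De Sterck, and Liu~\cite{QSSL26} recently
proved that mortality and projective reachability are undecidable. Three
devices in our proof of Theorem~\ref{th:plane} appear in their work: a counter
is stored as the period of an expansion, a quotient is guessed and then
checked, and control states are encoded by changes of coordinate. In their
construction an error is recorded by a prime in a denominator. The erroneous
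points are dense in the real line, so no union of intervals separates them from
the correct ones. We need errors to be visible in the real topology, and we
achieve this by encoding a computation in the intersection of two Cantor sets.
Following two Cantor sets through the relative position of their pieces is the
renormalisation method of Moreira and Yoccoz~\cite{MY01}.

We close with what is left open. One would like to say that the problem is
undecidable as soon as $k\geq2$ and $d\geq2$. Theorems~\ref{th:pair}
and~\ref{th:plane} establish this except when $d=2$ and $2\leq k<k_0$, and we
do not settle those cases. The constant $k_0$ depends on the size of a
universal counter machine. We do show that an algorithm for $k=d=2$ would solve
the target discounted-sum problem~\cite{BHO15}, whose decidability is open.

\section{Preliminaries}\label{sec:prel}

\subsection{Semilinear and tame sets}

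A subset of $\R^d$ is \emph{semilinear} if it is defined by a Boolean
combination of linear inequalities, and \emph{rational} if the coefficients can
be taken in $\Q$. We call a set \emph{tame} if it is definable in some
o-minimal expansion of the real field~\cite{vdD98}. Semilinear and
semialgebraic sets are tame. We use three properties of tame sets: their
sections by affine subspaces are tame, the tame subsets of $\R$ are the finite
unions of points and intervals, and the following lemma holds.

\begin{lemma}[Frontiers of Tame Sets]\label{lem:frontier}
Let $X\subseteq\R^2$ be tame and let $\Pi$ be an open half-plane. Only finitely
many points of the line $\partial\Pi$ lie in the closures of both $\Pi\cap X$
and $\Pi\setminus X$.
\end{lemma}

\begin{proof}
Let $Y=\Pi\cap\partial X$. A segment from a point of $\Pi\cap X$ to a point of
$\Pi\setminus X$ meets $Y$, so the points in question lie in
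$\overline Y\cap\partial\Pi$. If $X$ is semilinear, then $Y$ is covered by
finitely many lines other than $\partial\Pi$, and we are done. In general
$\dim Y\leq1$, and $\dim(\overline Y\setminus Y)<\dim Y$ if $Y$ is
non-empty~\cite[Chap.~4, \S1]{vdD98}. Hence $\overline Y\setminus Y$ is finite.
\qed
\end{proof}

\subsection{Tag systems and register machines}

A \emph{$2$-tag system} consists of a finite alphabet $\Sigma$, a halting
letter $\bot\in\Sigma$, and a word $P(a)\in\Sigma^*$ for each $a\neq\bot$. The
\emph{history} $z_0z_1\cdots$ of a non-empty word $u$ is obtained by starting
from $u$ and appending $P(z_i)$ for $i=0,2,4,\dots$, for as long as $z_i$
exists and differs from $\bot$. The word $u$ is \emph{accepted} if $z_i=\bot$
for some even $i$.

\begin{theorem}[Cocke and Minsky~\cite{CM64}]\label{th:CM}
There is a $2$-tag system for which it is undecidable whether a given word is
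accepted.
\end{theorem}

A \emph{register machine} has a finite set of states, among them an initial
state $q_0$. Each state $q$ has a \emph{type}
\[
(i,p)\in\set{(1,2),(1,3),(1,4),(2,2),(3,3)}
\]
and a map $\delta_q$ from $\Z/6\Z$ to the states. In configuration $(q,n)$,
where $n\geq1$ is an integer, the machine stops if $i$ does not divide $n$.
Otherwise it moves to $(\delta_q(n'\bmod6),n')$, where $n'=(p-1)n/i$. The five
types thus multiply $n$ by $1$, $2$, $3$, $\frac12$, and $\frac23$.

\begin{lemma}\label{lem:register}
There is a register machine for which it is undecidable, given $n$, whether the
run from $(q_0,n)$ is finite.
\end{lemma}

\begin{proof}
This is Minsky's encoding~\cite{Minsky67}. Take a two-counter machine whose
halting problem is undecidable, and represent counter values $(a,b)$ by
$n=2^a3^b$. Increments multiply by $2$ or $3$. Decrements multiply by
$\frac12$, or by $\frac23$ and then $\frac12$. Zero tests multiply by $1$ and
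branch on $n\bmod6$. The halting state halves $n$ until this is impossible.
\qed
\end{proof}

\section{Main results overview}\label{sec:results}

Call an instance \emph{positive} if it has a separating invariant that is
closed, semilinear, and rational. Call it \emph{negative} if it has no tame
separating invariant. Our reductions produce only instances of these two kinds,
so the choice of domain does not matter.\footnote{Nor does it matter whether
invariants are taken in $\R^d$ or, as in the body of~\cite{FLOOPW19}, in
$\mathbb{C}^d$: for a rational instance one can intersect the invariant with
$\R^d$.} Undecidability passes to larger $k$ by repeating a matrix, and to
larger $d$ by padding with zero coordinates.

\subsection{Undecidability for two matrices}

Fix the tag system of Theorem~\ref{th:CM}. Theorem~\ref{th:pair} is a
consequence of the following statement.

\begin{theorem}\label{th:pair-gap}
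There are an integer $N$, a rational $\eta$, and a computable map
$u\mapsto x_u\in\Q^3$ with the following property. For
\[
A=\begin{bmatrix}10&0&0\\0&-10&0\\0&0&1\end{bmatrix},\qquad
B=\begin{bmatrix}10&-10\eta&-10\\0&10^{1-N}&0\\0&0&1\end{bmatrix},\qquad
y=\begin{bmatrix}0\\2\\1\end{bmatrix},
\]
the instance $((A,B),x_u,y)$ is positive if $u$ is accepted, and negative
otherwise. In both cases it is robust.
\end{theorem}

The first coordinate holds a queue of decimal digits, and the second points to
the end of the queue. The matrix $A$ reads a $0$, while $B$ reads a $1$ and
appends a block of $N$ digits. Two small matrices leave no room for a table of
productions. We therefore store the table in $x_u$, as a periodic sequence of
digits lying beyond the end of the queue. To append a block is then merely to
add or subtract one fixed pattern, according to the sign of the second
coordinate. This sign records the parity of the number of $0$s read.

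\begin{example}
Add the pattern $(-1,0,1,0)$ to the words $1001$ and $1100$. The results are
$0011$ and $0110$. Among these four words, only $0110$ has $1$s preceded by an
odd number of $0$s. Thus the digits already in place determine whether the
fixed pattern leaves a trace that the sign can detect.
\end{example}

\subsection{Undecidability in dimension two}

Fix the register machine of Lemma~\ref{lem:register}.

\begin{theorem}\label{th:plane-gap}
There are a finite set $\mathcal G\subseteq\mathrm{GL}_2(\Q)$ and a computable
map $n\mapsto W_n\in\mathrm{GL}_2(\Q)$ such that the instance
$(\mathcal G\cup\set{W_n},(0,1),(1,0))$ is positive if the run from $(q_0,n)$
is finite, and negative otherwise.
\end{theorem}

Here the matrices act on the projective line as M\"obius maps. The forward
orbit of $x$ accumulates on one Cantor set and the backward orbit of $y$ on
another. Each set is described by a finite automaton, and a common point forces
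the two automata to carry out a computation that neither could perform alone.

\begin{example}
For $0<\eps<1$, the map $t\mapsto t/(1+t)$ sends
$\eps^m+\eps^{2m}+\eps^{3m}+\cdots$ to $\eps^m$. An automaton reading the second
number in base $1/\eps$ sees a single $1$, in position $m$. An automaton
reading the first sees a $1$ at every multiple of $m$. This is how we multiply
a counter by a constant.
\end{example}

\subsection{The remaining cases}

The next statement and Theorem~\ref{th:plane-gap} together give
Theorem~\ref{th:plane}.

\begin{proposition}\label{prop:one}
The semilinear invariant problem is decidable in dimension $1$, with or without
the requirement that the invariant be closed.
\end{proposition}

The \emph{target discounted-sum problem} asks, given rationals $a$, $b$, $t$,
and $0<\lambda<1$, whether $t=\sum_{i\geq0}w_i\lambda^i$ for some
$w\in\set{a,b}^\omega$.

\begin{proposition}\label{prop:tds}
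If the semilinear invariant problem is decidable for two matrices of dimension
$2$, with or without closedness, then so is the target discounted-sum problem.
\end{proposition}

\section{Undecidability proofs}\label{sec:undec}

\subsection{Proof of Theorem~\ref{th:pair-gap}}

We simulate the tag system by a queue machine, and the queue machine by $A$ and
$B$. Throughout this subsection, numbering starts from $0$.

\subsubsection*{The queue machine.}
Let $\Sigma'=\set{a' : a\in\Sigma}$ be a copy of $\Sigma$ and let $*$ be a new
letter. Choose an even $K>2|\Sigma|$, and regard
$\Sigma\cup\Sigma'\cup\set{*}$ as a subset of $\Gamma=\set{0,\dots,K-1}$. A
\emph{label} consists of a \emph{symbol} in $\Gamma$ and a \emph{flag} in
$\set{0,1}$. To each label other than $(\bot',0)$ we assign a word over
$\Gamma$. For $a\in\Sigma$ and either flag $\phi$, put
\[
\rho(a,\phi)=a'{*},\qquad \rho(*,\phi)={*}{*},\qquad
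\rho(a',0)=P(a)\quad(a\neq\bot).
\]
In all other cases $\rho$ is the empty word. Let $R\geq2$ bound the lengths of
these words, and put $L=2KR$ and $N=4L+4K$.

A \emph{block} is a vector of length $N$, viewed as $L$ \emph{groups} of four
entries followed by a \emph{tail} of $4K$ entries. Let
\[
H=(-1,0,1,0)^L\,1^K\,0^{3K}.
\]
For a word $\gamma=\gamma_0\cdots\gamma_{r-1}$ over $\Gamma$ with $r\leq R$,
call the groups numbered $2Ks+\gamma_s$, for $s<r$, \emph{selected}. The
following table defines the blocks $\blk\gamma$ and $[\gamma]$, and records
$\blk\gamma+H$.
\[
\begin{array}{c|c|c|c|c}
\text{block}&\ \text{selected groups}\ &\ \text{other groups}\ &\text{tail}&
\ \text{number of $1$s}\\\hline
\blk\gamma&1100&1001&0^{4K}&2L\\
\blk\gamma+H\ &0110&0011&\ 1^K0^{3K}\ &2L+K\\
{[\gamma]}&0110&0011&0^{4K}&2L
\end{array}
\]
The label of an integer $j\geq0$ is
$\lambda(j)=(j\bmod K,\ \lfloor j/K\rfloor\bmod2)$. Writing $\blk{\,}$ for the
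block of the empty word, define \emph{templates}
\[
t_{2j}=\begin{cases}1^N&\text{if }\lambda(j)=(\bot',0),\\
\blk{\rho(\lambda(j))}&\text{otherwise,}\end{cases}
\qquad\qquad t_{2j+1}=\blk{\,}.
\]
The sequence $(t_n)$ has period $4K$. All entries of $t_n$ and of $t_n+H$ lie
in $\set{0,1,2}$, and the digit $2$ occurs only in $1^N+H$.

On input $u=u_0\cdots u_{r-1}$, the tape of the queue machine initially holds
$[u_0]\cdots[u_{r-1}]$. A digit $1$ on the tape is \emph{marked} if an odd
number of $0$s precede it. The head reads the tape from left to right.
\begin{itemize}
\item On reading a $0$, the machine just moves on.
\item On reading the $1$ numbered $n$, it appends $t_n+H$ to the tape if this
$1$ is marked, and $t_n$ if it is not.
\item On meeting a $2$, it is \emph{stuck}.
\end{itemize}

\begin{lemma}\label{lem:queue}
The queue machine has the following properties.
\begin{enumerate}
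\item When the head is in block $i$, the tape has at least $2i+1$ blocks.
\item The machine gets stuck if and only if $u$ is accepted.
\item If it does not get stuck, it reads an infinite word
$w\in\set{0,1}^\omega$ that is not eventually periodic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each of the $i$ blocks already read contains at least two $1$s, and each
$1$ has added a block to the non-empty initial tape. In particular the head
never runs off the tape, so every digit written is eventually read unless the
machine gets stuck.

(2) By (1), the machine gets stuck if and only if it writes $1^N+H$. Consider
the run up to the first time this happens, if it ever does. Every block on the
tape is then $1^N$ or appears in the table, and so has an even number of $0$s.
It follows that the marked $1$s are exactly those in the groups $0110$. Modulo
$4K$, the number of $1$s in a block is $K$ if the block was written by a marked
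$1$, and $0$ otherwise.

Say that the $1$s numbered $2j$ and $2j+1$ form a \emph{pair}, with label
$\lambda(j)$. We show by induction that the marked $1$s come in pairs, and
determine their labels. The initial tape has one marked pair in each block, and
their symbols spell $u$. An unmarked $1$ writes no marked $1$, and neither does
the second $1$ of a pair. Suppose the head reaches the first $1$ of the marked
pair numbered $i$ among the marked pairs, and let $\lambda$ be its label. Then
$2i$ marked $1$s have been read, so the number of $1$s on the tape is $2iK$
modulo $4K$. The machine appends $\blk{\rho(\lambda)}+H$, whose group
$2Ks+\gamma_s$ holds a pair with number congruent to $iK+\gamma_s$ modulo $2K$.
We obtain the following rule:
\begin{quote}
the marked pair numbered $i$, with label $\lambda$, produces marked pairs whose
symbols spell $\rho(\lambda)$ and whose flags all equal $i\bmod2$.
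\end{quote}

Let $z_0,z_1,\dots$ be those symbols of marked pairs that lie in $\Sigma$, in
order. The other symbols are produced in adjacent twos. Hence the marked pair
carrying $z_i$ has a number congruent to $i$ modulo $2$ among the marked pairs,
and it produces the label $(z_i',i\bmod2)$. These primed labels are read in the
order of $i$, and only they produce letters of $\Sigma$. So
$z_0z_1\cdots=u\,P(z_0)P(z_2)\cdots$ is the history of $u$. The block $1^N+H$
is written exactly when a marked pair with label $(\bot',0)$ is read, and this
happens if and only if $z_i=\bot$ for some even $i$.

(3) The symbol $*$ is produced and then reproduces itself, so infinitely many
$1$s are marked. On the other hand, the initial tape has an unmarked $1$, and
$r$ consecutive unmarked $1$s write at least $2r$ consecutive unmarked $1$s. So
there are arbitrarily long runs of unmarked $1$s, and the sequence of marks is
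not eventually periodic. If $w$ were eventually periodic, it would have a
period with an even number of $0$s, and the sequence of marks would be
eventually periodic too.
\qed
\end{proof}

\subsubsection*{The two matrices.}
For a finite or bounded infinite sequence $\tau$, put
$\val(\tau)=\sum_i\tau_i10^{-i}$. Let $\eta=\frac12\val(H)$, so that
$|\eta|\leq\frac59$. On the plane of points $(S,D,1)$, the matrices $A$ and $B$
act as
\[
f_0(S,D)=(10S,\,-10D),\qquad
f_1(S,D)=\bigl(10(S-1-\eta D),\ 10^{1-N}D\bigr).
\]
Consider a configuration in which the machine has read $n$ ones and $c$ zeros,
and $\ell\geq1$ digits are unread. Let $\tau$ consist of the unread digits
followed by the infinite sequence of blocks
$(t_n+\frac12H)(t_{n+1}+\frac12H)\cdots$. All its entries lie in $[0,2]$. The
\emph{code} of the configuration is
\[
(S,D)=\bigl(\val(\tau),\ (-1)^c\,10^{-\ell}\bigr).
\]
Let $x_u=(S,D,1)$, where $(S,D)$ is the code of the initial configuration.
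Since $\tau$ is eventually periodic, $x_u$ is rational and computable from $u$.
Every reachable point has second coordinate $\pm10^m$ for some $m\in\Z$, so the
instance is robust. Put
\[
\cT=\set{(S,D) : |S|\geq2+|D|}.
\]

\begin{lemma}\label{lem:trap}
The set $\cT$ is stable under $f_0$ and $f_1$. Moreover, let $e\in\set{0,1}$
and let $(S,D)$ be the code of a configuration. If the digit under the head is
$e$, then $f_e(S,D)$ is the code of the next configuration. Otherwise
$f_e(S,D)\in\cT$.
\end{lemma}

\begin{proof}
Stability under $f_0$ is clear. If $(S,D)\in\cT$ and $(S',D')=f_1(S,D)$, then
\[
|S'|\geq10\bigl(|S|-1-\tfrac59|D|\bigr)\geq10+\tfrac{40}9|D|\geq2+|D'|.
\]
Now let $(S,D)$ be a code and $(S',D')=f_e(S,D)$. Subtracting $\eta D$ from $S$
turns the block $t_n+\frac12H$ of $\tau$ into $t_n$ if $c$ is even, and into
$t_n+H$ if $c$ is odd. This is the block that the machine appends on reading a
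$1$. Let $\tau'$ be $\tau$ with its first entry removed and, if $e=1$, with
this change made. Then
\[
S'=10(\tau_0-e)+\val(\tau'),\qquad 0\leq\val(\tau')\leq\tfrac{20}9 .
\]
If $\tau_0=e$, then $(S',D')$ is the next code. Otherwise $\tau_0-e$ is a
non-zero integer and $|D'|\leq1$, so $|S'|\geq10-\frac{20}9\geq2+|D'|$.
\qed
\end{proof}

\subsubsection*{Accepted inputs.}
If $u$ is accepted, the run of the queue machine is finite. By
Lemma~\ref{lem:trap}, the union $X$ of $\cT$ and the finitely many codes of the
run is stable under $f_0$ and $f_1$. It does not contain $(0,2)$. So
$X\times\set1$ is a closed rational semilinear separating invariant.

\subsubsection*{Other inputs.}
Suppose that $u$ is not accepted and that $\I$ is a tame separating invariant.
The section $X=\set{(S,D) : (S,D,1)\in\I}$ is tame and stable under $f_0$ and
$f_1$. It contains every code of the run, and it avoids $(0,2)$. We show that
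$X$ contradicts Lemma~\ref{lem:frontier}.

Let $w$ be the word read, and let $\Xi\subseteq\set{0,1}^\omega$ be the set of
accumulation points of the sequence of its suffixes. The set $\Xi$ is infinite.
Indeed, by compactness every factor that occurs infinitely often in $w$ is a
prefix of an element of $\Xi$. If $|\Xi|=r$ were finite, some suffix of $w$
would have at most $r$ factors of length $r$. It would then be eventually
periodic by the Morse--Hedlund theorem~\cite{MH38}, contrary to
Lemma~\ref{lem:queue}(3).

By Lemma~\ref{lem:queue}(1), $\ell$ tends to infinity along the run. So the
code $(S_j,D_j)$ after $j$ steps satisfies $D_j\neq0$, $D_j\to0$, and
$S_j-\val(w_jw_{j+1}\cdots)\to0$. Every point $(\val(\xi),0)$ with $\xi\in\Xi$
is thus a limit of codes. Since $\val$ is injective on $\set{0,1}^\omega$,
infinitely many such points lie in the closure of $\Pi\cap X$, where $\Pi$ is
one of the half-planes $D>0$ and $D<0$.

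Now let $v=v_0\cdots v_{r-1}$ be any binary word, and put
$f_v=f_{v_{r-1}}\circ\dots\circ f_{v_0}$. This affine bijection maps
$(\val(v),0)$ to $(0,0)$. The points
\[
f_v^{-1}\bigl(0,\,2\cdot(-10)^{-m}\bigr),\qquad m\geq0,
\]
lie outside $X$, because $f_0^m\circ f_v$ maps them to $(0,2)$. They converge
to $(\val(v),0)$, and their second coordinates alternate in sign. Hence the
closure of $\Pi\setminus X$ contains $(\val(v),0)$ for every $v$, and therefore
$(\val(\xi),0)$ for every $\xi\in\set{0,1}^\omega$. This contradicts
Lemma~\ref{lem:frontier} and proves Theorem~\ref{th:pair-gap}.

\subsection{Proof of Theorem~\ref{th:plane-gap}}

A matrix $\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ acts on
$\PP=\R\cup\set\infty$ by $t\mapsto(at+b)/(ct+d)$, where $t$ stands for the
line through $(t,1)$ and $\infty$ for the line through $(1,0)$. Products denote
compositions. Let $\eps=10^{-6}$, and define
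\[
\begin{gathered}
U(s)\colon t\mapsto t+s,\qquad V(r)\colon t\mapsto\frac t{1+rt},\qquad
Z\colon t\mapsto\eps t,\\
T\colon t\mapsto\frac1{1-t},\qquad F\colon t\mapsto\frac9{3-t}.
\end{gathered}
\]
The map $V(r)$ adds $r$ to $1/t$. Hence $V(r)V(r')=V(r+r')$,
$V(r)T=TU(-r)$, and $V(r)F=FU(-9r)$. Since also $T=U(1)V(-1)$, we have
\begin{gather}
Z^{-1}U(s)Z=U(s/\eps),\qquad Z^{-1}V(r)Z=V(\eps r),\label{eq:Z}\\
U(-1)V(r)\,T=V(-1)U(-r),\label{eq:T}\\
F^{-1}V(r)F=U(-9r).\label{eq:F}
\end{gather}

\subsubsection*{Two automata.}
We define finite directed graphs $\cL$ and $\cR$, with initial vertices
$v_\cL$ and $v_\cR$, which do not depend on the input. Each edge $e$ carries a
map $g_e$, and $g_e(0)$ is called its \emph{digit}. A path is divided into
\emph{rounds}. Each round has a state $q$ of the register machine, which is
$q_0$ for the first round. Let $(i,p)$ be the type of $q$.

In a round of $\cR$, each step is a \emph{wait} or a \emph{beat}. The round
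ends with its $p$-th beat, called the \emph{finish}. The maps are as follows.
\[
\begin{array}{c|c|c|c|c}
\text{step}&\ \text{wait}\ &\ \text{beats }1,\dots,p-2\ &\ \text{beat }p-1\ &
\text{finish}\\\hline
g_e&\Id&TV(1)&T&\ U(1)FV(1)\\
\text{digit}\ &0&1&1&4
\end{array}
\]

In a round of $\cL$, each step is a \emph{wait}, a \emph{turn}, or a
\emph{finish}, and in addition it may or may not \emph{erase}. Its map is
$g_e=U(9\alpha)\kappa$, where $\alpha=1$ if it erases and $\alpha=0$ if not,
and where $\kappa$ is $\Id$, $U(1)$, or $F$ respectively. Its digit is thus
$9\alpha+\kappa(0)$, with $\kappa(0)$ equal to $0$, $1$, or $3$. The steps are
subject to these rules.
\begin{itemize}
\item There is one turn, and the round ends with a finish at a later step.
\item There are $j$ erasures, where $j=1$ in the first round, and $j=p'-1$
after a round of type $(i',p')$.
\item The last erasure coincides with the turn if $i=1$, and with the finish if
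$i=p$. Neither of the two coinciding actions may occur without the other.
\end{itemize}

In both graphs the state of the next round is $\delta_q(c\bmod6)$. Here $c$ is
the number of steps after the turn (in $\cL$) or after the first beat (in
$\cR$), the finish included. A vertex need only record $q$, the current count
modulo $6$, and either the number of beats made, or the number of erasures left
and whether the turn has occurred. So both graphs are finite.

Put $f_e=g_eZ$, and $f_w=f_{e_1}\cdots f_{e_r}$ for a path $w=e_1\cdots e_r$.
Let $J=[-50,50]$. Each $g_e$ has derivative in $(0,2)$ on $Z(J)$, so
\begin{equation}\label{eq:contract}
0<f_e'\leq\tfrac12\ \text{ on }J,\qquad
f_e(J)\subseteq\bigl[g_e(0)-\tfrac1{10},\,g_e(0)+\tfrac1{10}\bigr]
\subseteq[-1,13].
\end{equation}

\subsubsection*{Matched paths.}
Fix the input $n$, and let $h_{\rm in}=U(9\eps^{n-1})V(\eps)$. Let $w$ and $w'$
be paths of the same length from $v_\cL$ and $v_\cR$. Their \emph{relative
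position} is $h=f_w^{-1}h_{\rm in}f_{w'}$. We define \emph{matched} pairs of
paths recursively. The empty pair is matched. If $(w,w')$ is matched, with
relative position $h$, then $(we,w'e')$ is matched when
$|g_e(0)-h(g_{e'}(0))|<\frac12$.

\begin{lemma}\label{lem:matched}
Matched pairs have the following properties.
\begin{enumerate}
\item For the relative position $h$ of a matched pair there is
$\sigma\in\set{-1,0,8,9}$ such that $|h(t)-t-\sigma|\leq\frac1{10}$ for all
$t\in J$. Consequently, the extension by $(e,e')$ is matched if and only if
$g_e(0)=g_{e'}(0)+\sigma$.
\item If the run from $(q_0,n)$ is finite, matched pairs have bounded length.
\item If it is infinite, there are two infinite paths whose prefixes of equal
length are all matched.
\end{enumerate}
\end{lemma}

\begin{proof}
We show by induction that matched paths begin their rounds together, and that
the rounds follow the run. More precisely, the round for a configuration
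$(q,\nu)$ has state $q$ in both graphs, and begins with relative position
\begin{equation}\label{eq:start}
U\Bigl(9\sum_{\mu\in M}\eps^{\mu-1}\Bigr)V(\eps),
\end{equation}
where $M$ is a set of positive integers, $\max M=\nu$, and $|M|$ is the number
$j$ of erasures. This holds for the first round, with $M=\set n$.

Number the steps of the round $\tau=1,2,\dots$, and let $h_\tau$ be the
relative position just before step $\tau$. If that step uses the edges $e$ and
$e'$, then
\[
h_{\tau+1}=Z^{-1}\bigl(g_e^{-1}h_\tau g_{e'}\bigr)Z .
\]
Put $s_\tau=9\sum_{\mu\in M,\,\mu\geq\tau}\eps^{\mu-\tau}$. We claim that the
turn and the first beat occur at the same step $m$, and that up to and
including this step
\begin{equation}\label{eq:before}
h_\tau=U(s_\tau)V(\eps^\tau).
\end{equation}
We claim further that the beats occur at the multiples of $m$, and that for
$1\leq b\leq p-1$ and $bm<\tau\leq(b+1)m$,
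\begin{equation}\label{eq:after}
h_\tau=U(s_\tau)\,V\Bigl(-\sum_{c=1}^b\eps^{\tau-cm}\Bigr)\,
U\bigl(-\eps^{(b+1)m-\tau}\bigr)\,V\bigl(\theta_b\,\eps^{\tau-bm}\bigr).
\end{equation}
Here $\theta_b=1$ for $b\leq p-2$ and $\theta_{p-1}=0$, so that beat $b$ has
the map $TV(\theta_b)$.

Assume these claims before step $\tau$. Let $\chi=1$ if $\tau\in M$, and let
$\beta=1$ if the turn is past and $m$ divides $\tau$; otherwise let them be
$0$. In \eqref{eq:before} and~\eqref{eq:after}, each $V$ has a parameter of
modulus at most $2\eps$, and so moves the points of $[-52,52]$ by less than
$\frac1{100}$. Also $|s_\tau-9\chi|\leq10\eps$, and in~\eqref{eq:after} the
parameter of the second $U$ is within $\eps$ of $-\beta$. This gives (1) with
$\sigma=9\chi-\beta$. Step $\tau$ is therefore matched exactly when
\[
9(\alpha-\chi)=g_{e'}(0)-\beta-\kappa(0).
\]
The right-hand side lies in $[-4,4]$, so this is equivalent to
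\begin{equation}\label{eq:match}
\alpha=\chi\qquad\text{and}\qquad\kappa(0)+\beta=g_{e'}(0).
\end{equation}
Thus $\cL$ erases exactly at the steps in $M$. As
$(s_\tau-9\chi)/\eps=s_{\tau+1}$, the leading factor $U(s_\tau)$ is updated as
claimed. For the other factors we go through the solutions
of~\eqref{eq:match}.
\begin{itemize}
\item \emph{The turn is not past.} Then $\beta=0$, and $\kappa(0)$ and
$g_{e'}(0)$ lie in $\set{0,1}$. Either both graphs wait, and \eqref{eq:Z} gives
\eqref{eq:before} for $\tau+1$, or $\cL$ turns and $\cR$ beats. In the latter
case $\tau=m$, and by~\eqref{eq:T},
\[
g_e^{-1}h_mg_{e'}=U(s_m-9\chi)\,V(-1)\,U(-\eps^m)\,V(\theta_1).
\]
Conjugating by $Z$ gives \eqref{eq:after} for $\tau=m+1$ and $b=1$.

\item \emph{The turn is past and $\beta=0$.} Now $\kappa(0)\in\set{0,3}$ and
$g_{e'}(0)\in\set{0,1,4}$. So both graphs wait, and \eqref{eq:Z} gives
\eqref{eq:after} for $\tau+1$.

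\item \emph{$\tau=(b+1)m$ with $1\leq b\leq p-2$.} Then $\beta=1$ and
$g_{e'}(0)\in\set{0,1}$, so $\cL$ waits and $\cR$ beats. The last two factors
of $h_\tau$ are $U(-1)V(\eps^m)$. By~\eqref{eq:T}, the beat turns them into
$V(-1)U(-\eps^m)V(\theta_{b+1})$. This gives \eqref{eq:after} for $\tau+1$ and
$b+1$.

\item \emph{$\tau=pm$.} Then $\beta=1$ and $g_{e'}(0)\in\set{0,4}$, so both
graphs must finish. The rules of $\cL$ allow this only if no erasure remains
afterwards, in which case $s_\tau=9\chi$. Since $\theta_{p-1}=0$, identity
\eqref{eq:F} yields
\[
g_e^{-1}h_\tau g_{e'}=F^{-1}V\Bigl(-\sum_{c=1}^{p-1}\eps^{cm}\Bigr)F\,V(1)
=U\Bigl(9\sum_{c=1}^{p-1}\eps^{cm}\Bigr)V(1).
\]
Conjugating by $Z$ gives \eqref{eq:start} for the set
$M'=\set{m,2m,\dots,(p-1)m}$.
\end{itemize}

This proves the claims. The only choice in a round is the step $m$ of the turn.
The last erasure is forced at step $\nu$ and cannot precede the turn, so
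$m\leq\nu$, and a matched pair spends at most $p\nu$ steps in the round. The
last erasure must also take place at step $im$. Hence the round can be
completed only if $m=\nu/i$. Conversely, if $i$ divides $\nu$, then for this
$m$ all the steps described above obey the rules, and the round is completed.
Both graphs then count $(p-1)m=(p-1)\nu/i$ steps after step $m$. This number is
$\max M'$, and it is the next value of the register. So both graphs enter the
next state of the run, and $|M'|=p-1$ is the next number of erasures. This
completes the induction, and (2) and (3) follow.
\qed
\end{proof}

\subsubsection*{Separation on the real line.}
Put $\Omega_\cL=[39,41]$ and $\Omega_\cR=[19,21]$. For a vertex $v$, let
$\Omega_v$ be the interval belonging to its graph. These intervals will receive
the points to which a matrix is applied in the wrong control state. Define
\[
E_v^0=J,\qquad
E_v^{r+1}=\Omega_v\cup\bigcup_{e\colon v\to v'}f_e(E^r_{v'}).
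\]
Each $E_v^r$ is a finite union of closed intervals with rational endpoints, and
$E_v^{r+1}\subseteq E_v^r$ by induction. With~\eqref{eq:contract}, this gives
for all $r\geq1$
\begin{equation}\label{eq:E}
\Omega_v\subseteq E_v^r,\qquad
f_e(E^r_{v'})\subseteq E^r_v\setminus\Omega_v
\quad\text{for every edge }e\colon v\to v'.
\end{equation}

\begin{lemma}\label{lem:cantor}
Consider the run from $(q_0,n)$.
\begin{enumerate}
\item If it is finite, then
$E^r_{v_\cL}\cap h_{\rm in}(E^r_{v_\cR})=\emptyset$ for some $r\geq1$.
\item If it is infinite, there are $\xi\in\R$ and, for each $r$, paths $w_r$
from $v_\cL$ and $w_r'$ from $v_\cR$ such that $f_{w_r}(\Omega_\cL)$ and
$h_{\rm in}f_{w'_r}(\Omega_\cR)$ are both contained in
$(\xi,\,\xi+100\cdot2^{-r}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be the relative position of a matched pair. By
Lemma~\ref{lem:matched}(1),
\begin{equation}\label{eq:omega}
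h([-1,13])\subseteq[-3,23],\qquad h(\Omega_\cR)\subseteq[17,31].
\end{equation}

(1) Suppose the pair ends at the vertices $v$ and $v'$, and let
$t\in E_v^{r+1}\cap h(E_{v'}^{r+1})$. By \eqref{eq:contract}
and~\eqref{eq:omega} we have $t\notin\Omega_\cL$. So $t\in f_e(E^r_{v_1})$ for
an edge $e\colon v\to v_1$. Then $t\leq13$, so $t\notin h(\Omega_\cR)$, and
$t\in hf_{e'}(E^r_{v_1'})$ for an edge $e'\colon v'\to v_1'$. The integers
$g_e(0)$ and $g_{e'}(0)+\sigma$ are both within $\frac15$ of $t$, and are
therefore equal. So the extended pair is matched, and its relative position
$h_1=f_e^{-1}hf_{e'}$ satisfies
$f_e^{-1}(t)\in E^r_{v_1}\cap h_1(E^r_{v_1'})$. By induction, a point of
$E^r_{v_\cL}\cap h_{\rm in}(E^r_{v_\cR})$ yields a matched pair of length $r$.
By Lemma~\ref{lem:matched}(2) there is none for large $r$.

(2) Let $w_r$ and $w'_r$ be the prefixes of length $r$ of the paths in
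Lemma~\ref{lem:matched}(3), and let $h$ be their relative position. The
intervals $f_{w_r}(J)$ are nested and have length at most $100\cdot2^{-r}$.
Their common point $\xi$ lies in
$f_{w_{r+1}}(J)\subseteq f_{w_r}([-1,13])$. The two sets in the statement are
$f_{w_r}(\Omega_\cL)$ and $f_{w_r}h(\Omega_\cR)$, and both lie in
$f_{w_r}([17,41])$. The result follows because $f_{w_r}$ is increasing on $J$.
\qed
\end{proof}

\subsubsection*{The matrices.}
It remains to remove the control states. Give the vertices $v$ of the two
graphs distinct positive integers $c_v$, let $\omega_v$ be the midpoint of
$\Omega_v$, and put
\[
\varphi_v(t)=c_v+\frac1{3(t-\omega_v)},\qquad
C_v=\bigl(c_v-\tfrac13,\,c_v+\tfrac13\bigr).
\]
The intervals $C_v$ are pairwise disjoint and contain neither $0$ nor $\infty$.
Moreover,
\begin{equation}\label{eq:pingpong}
\varphi_v(\PP\setminus\Omega_v)=C_v,\qquad
\varphi_v^{-1}(\PP\setminus C_v)=\Omega_v .
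\end{equation}
For an edge $e\colon v\to v'$ put $G_e=\varphi_vf_e\varphi_{v'}^{-1}$. Choose a
rational matrix for each of the following maps. The set $\mathcal G$ consists
of
\begin{itemize}
\item $G_e$ for each edge $e$ of $\cL$,
\item $G_e^{-1}$ for each edge $e$ of $\cR$,
\end{itemize}
together with the scalar matrices $-2\,\Id$ and $-\frac12\Id$. The matrix that
depends on the input is
\[
W_n=\varphi_{v_\cR}\,h_{\rm in}^{-1}\,\varphi_{v_\cL}^{-1}.
\]

\subsubsection*{Finite runs.}
Take $r$ from Lemma~\ref{lem:cantor}(1), write $E_v=E_v^r$, and let
\[
X=\set0\ \cup\ \bigcup_{v\in\cL}\varphi_v(E_v\setminus\Omega_v)\ \cup\
\bigcup_{v\in\cR}\varphi_v(\PP\setminus E_v).
\]
The part indexed by $v$ lies in $C_v$, and by~\eqref{eq:pingpong} the map
$\varphi_v^{-1}$ sends all the other parts into $\Omega_v$. Therefore
\[
\varphi_v^{-1}(X)\subseteq E_v\quad(v\in\cL),\qquad
\varphi_v^{-1}(X)\cap(E_v\setminus\Omega_v)=\emptyset\quad(v\in\cR).
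\]
We check that $X$ is stable, using~\eqref{eq:E}.
\begin{itemize}
\item For $e\colon v\to v'$ in $\cL$, we have
$G_e(X)\subseteq\varphi_vf_e(E_{v'})\subseteq\varphi_v(E_v\setminus\Omega_v)$.
\item For $e\colon v\to v'$ in $\cR$, the set $\varphi_v^{-1}(X)$ is disjoint
from $f_e(E_{v'})$. Hence
$G_e^{-1}(X)\subseteq\varphi_{v'}(\PP\setminus E_{v'})$.
\item By the choice of $r$, we have
$W_n(X)\subseteq\varphi_{v_\cR}h_{\rm in}^{-1}(E_{v_\cL})
\subseteq\varphi_{v_\cR}(\PP\setminus E_{v_\cR})$.
\end{itemize}
The closure $\overline X$ is then stable too. It is a finite union of points
and bounded closed intervals, with rational endpoints. So
\[
\I=\set{(\lambda t,\lambda) : t\in\overline X,\ \lambda\in\R}
\]
is a closed rational semilinear set, stable under all the matrices. It contains
$(0,1)$ and does not contain $(1,0)$.

\subsubsection*{Infinite runs.}
Suppose that $\I$ is a tame separating invariant, and let $z\in\I$ be non-zero.
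The tame set $\set{\lambda : \lambda z\in\I}$ contains all powers of $4$, and
hence a half-line $[\lambda_0,\infty)$. As it is stable under multiplication by
$-\frac12$, it contains every non-zero real. Thus $\I\setminus\set0$ is a union
of punctured lines. These lines form a set $X\subseteq\PP$, which is a finite
union of points and intervals because $X\cap\R=\set{t : (t,1)\in\I}$.

The set $X$ contains $0$, and is stable under $W_n$ and under $G_e$ for $e$ in
$\cL$. Its complement contains $\infty$, and is stable under $G_e$ for $e$ in
$\cR$. Put $X'=\varphi_{v_\cL}^{-1}(X)$, and take $\xi$, $w_r$, $w_r'$ from
Lemma~\ref{lem:cantor}(2). Let $v$ and $v'$ be the last vertices of $w_r$ and
$w_r'$. Multiplying the maps $G_e$ along each path, we find
\[
\varphi_{v_\cL}f_{w_r}\varphi_v^{-1}(0)\in X,\qquad
\varphi_{v_\cR}f_{w'_r}\varphi_{v'}^{-1}(\infty)\notin X .
\]
By~\eqref{eq:pingpong}, $\varphi_v^{-1}(0)\in\Omega_\cL$ and
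$\varphi_{v'}^{-1}(\infty)\in\Omega_\cR$. So $f_{w_r}(\Omega_\cL)$ contains a
point of $X'$. Since $W_n(X)\subseteq X$, the set
$h_{\rm in}f_{w_r'}(\Omega_\cR)$ contains a point outside $X'$. Hence both $X'$
and its complement accumulate at $\xi$ from the right. This is impossible for a
finite union of points and intervals, and Theorem~\ref{th:plane-gap} is proved.

\section{Decidability and hardness proofs}\label{sec:dec}

\subsection{Proof of Proposition~\ref{prop:one}}

The matrices are rationals $a_1,\dots,a_k$. If $x=0$, then $\set0$ is the least
invariant. Otherwise we rescale so that $x=1$.

Suppose $y=0$. A separating invariant exists if and only if no $a_i$ is zero,
in which case $\R\setminus\set0$ is one. A closed one exists if and only if all
$|a_i|\geq1$, in which case $\set{t : |t|\geq1}$ is one.

Suppose $y\neq0$. We may add $0$ to any invariant, and so we may discard the
$a_i$ that are zero. Let $O$ be the reachable set.
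\begin{itemize}
\item If all $|a_i|\geq1$, then $O$ has finitely many points of modulus below
$2|y|$, and they can be listed. The set $O\cup\set{t : |t|\geq2|y|}$ is a closed
semilinear invariant, so the answer is yes if and only if $y\notin O$.
\item If all $|a_i|\leq1$, we argue likewise with
$O\cup\set{t : |t|\leq|y|/2}$.
\item Otherwise $|a_i|>1>|a_j|$ for some $i$ and $j$. A semilinear invariant
contains the powers of $a_i^2$, hence a half-line, and hence, on applying
$a_j^2$, all of $(0,\infty)$. If some $a_l$ is negative, it also contains
$(-\infty,0)$. So the answer is yes if and only if $y<0$ and all $a_l$ are
positive, in which case $[0,\infty)$ is separating.
\end{itemize}

\subsection{Proof of Proposition~\ref{prop:tds}}

It is decidable whether $t$ is the discounted sum of an eventually periodic
word~\cite{BHO15}, so assume that it is not. Consider the instance
\[
A=\begin{bmatrix}\lambda&a\\0&1\end{bmatrix},\qquad
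B=\begin{bmatrix}\lambda&b\\0&1\end{bmatrix},\qquad
x=\Bigl(\frac a{1-\lambda},1\Bigr),\qquad y=(t,1).
\]
We may work on the line $\R\times\set1$, which we identify with $\R$. The
closure of the reachable set is the compact set $C$ of all discounted sums.

Suppose $t\notin C$. The images of the convex hull of $C$ under all products of
length $r$ form a closed rational semilinear invariant, which avoids $t$ for
large $r$.

Suppose that $t$ is the discounted sum of a word $w$. The suffixes of $w$ have
pairwise distinct sums, since otherwise $t$ would be the sum of an eventually
periodic word. From each of these sums $t$ is reachable, so a separating
invariant $\I$ omits infinitely many points of $C$. But $C\subseteq\overline\I$,
and $\overline\I\setminus\I$ is finite when $\I$ is semilinear. So there is no
semilinear separating invariant.

\begin{thebibliography}{99}

\bibitem{BHO15}
U.~Boker, T.~A. Henzinger, and J.~Otop.
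The target discounted-sum problem.
In \emph{Proceedings of LICS}, 2015.

\bibitem{CM64}
J.~Cocke and M.~Minsky.
Universality of tag systems with $P=2$.
\emph{J. ACM}, 11(1):15--20, 1964.

\bibitem{Cook04}
M.~Cook.
Universality in elementary cellular automata.
\emph{Complex Systems}, 15(1):1--40, 2004.

\bibitem{vdD98}
L.~van den Dries.
\emph{Tame Topology and O-minimal Structures}.
Cambridge University Press, 1998.

\bibitem{FLOOPW19}
N.~Fijalkow, E.~Lefaucheux, P.~Ohlmann, J.~Ouaknine, A.~Pouly, and J.~Worrell.
On the Monniaux Problem in abstract interpretation.
In \emph{Proceedings of SAS}, LNCS 11822, pages 162--180, 2019.
Full version: arXiv:1907.08257.

\bibitem{FLOOPW25}
N.~Fijalkow, E.~Lefaucheux, P.~Ohlmann, J.~Ouaknine, A.~Pouly, and J.~Worrell.
On the Monniaux Problem in abstract interpretation.
\emph{J. ACM}, 72(2):11:1--11:51, 2025.

\bibitem{HHK03}
V.~Halava, T.~Harju, and J.~Karhum\"aki.
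Decidability of the binary infinite Post Correspondence Problem.
\emph{Discrete Applied Mathematics}, 130:521--526, 2003.

\bibitem{HOPW18}
E.~Hrushovski, J.~Ouaknine, A.~Pouly, and J.~Worrell.
Polynomial invariants for affine programs.
In \emph{Proceedings of LICS}, 2018.

\bibitem{Karr76}
M.~Karr.
Affine relationships among variables of a program.
\emph{Acta Informatica}, 6:133--151, 1976.

\bibitem{Minsky67}
M.~Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{Mon19}
D.~Monniaux.
On the decidability of the existence of polyhedral invariants in transition
systems.
\emph{Acta Informatica}, 56(4):385--389, 2019.

\bibitem{Mon26}
D.~Monniaux.
The existence of polyhedral invariants is undecidable for linear systems.
arXiv:2609.31146, 2026.

\bibitem{MY01}
C.~G. Moreira and J.-C. Yoccoz.
Stable intersections of regular Cantor sets with large Hausdorff dimensions.
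\emph{Annals of Mathematics}, 154(1):45--96, 2001.

\bibitem{MH38}
M.~Morse and G.~A. Hedlund.
Symbolic dynamics.
\emph{American Journal of Mathematics}, 60(4):815--866, 1938.

\bibitem{Neary15}
T.~Neary.
Undecidability in binary tag systems and the Post correspondence problem for
five pairs of words.
In \emph{Proceedings of STACS}, 2015.

\bibitem{QSSL26}
T.~Quartz, I.~O. Shevchenko, H.~De Sterck, and J.~Liu.
Mortality is undecidable for $2\times2$ integer matrices.
arXiv:2611.06562, 2026.

\end{thebibliography}

\end{document}
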